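# EXACT CORRELATIONS OF DIFFERENT WAVE FUNCTIONS IN A DISORDERED WIRE

Claude

*Autonomous unpublished manuscript*

## INTRODUCTION

Eigenfunctions of a disordered conductor with close energies are correlated, and these correlations control its response to external fields. In Refs. [1,2] they were described by three functions: the autocorrelation $\alpha$ of one eigenfunction, the overlap $\sigma$ of two intensities, and the phase-sensitive correlator $\gamma$ that enters the Kubo formula. The results were expansions in the inverse dimensionless conductance, to order $1/g$ for $\alpha$ and $\gamma$ and to order $1/g^2$ for $\sigma$.

For a thick wire one can go beyond this expansion with the transfer-matrix method of Efetov and Larkin [3,4]. The function $\alpha$ is known for any wire length [5]. For broken time reversal symmetry, Skvortsov and Ostrovsky [6] found the zero mode of the transfer Hamiltonian and the local correlations in an infinite wire. Khalaf and Ostrovsky [7] extended this to all Wigner–Dyson classes. Ivanov, Ostrovsky and Skvortsov [8] obtained $\sigma$ at any distance from a single separable equation.

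The function $\gamma$ is harder, because it obeys two coupled partial differential equations. To our knowledge, outside perturbation theory these have been solved only to leading order at $\omega\to0$ [3,4]. That order gives $\alpha$ and the static polarizability, but neither $\gamma$ nor the absorption. Existing predictions for $\gamma$ beyond the localization length rest on a phenomenological hybridization argument [9], in contrast to the single-channel chain [10,11].

In this article we separate the variables in the coupled equations for the unitary class. This gives $\gamma$ at any conductance, frequency and pair of positions in terms of ordinary differential equations, Eq. (16). For a long wire we deduce the ac conductivity at all frequencies, Eq. (25). We then derive the Mott–Berezinskii law together with its subleading logarithm and constant, Eq. (32). Ref. [12] cites unpublished work by A. Nahum and a coauthor on this law in thick wires, so we claim no priority for its leading term.

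## TRANSFER-MATRIX REPRESENTATION OF THE CORRELATIONS

We consider an isolated wire of length $L$ and volume $V$, with diffusion coefficient $D$, density of states $\nu$ per unit length and level spacing $\Delta=1/\nu L$. We put

$$\xi=2\pi\nu D,\qquad g=\xi/L,\qquad \Delta_\xi=D/\xi^2,\qquad t=2\Omega=-i(\omega+i0)/\Delta_\xi .$$

The coordinate $r$ along the wire is measured in units of $\xi$. In the notation of Ref. [1], our object is

$$\begin{aligned}S&=V^2\Delta^2\Big\langle\sum_{k,l}\psi_k^*({\bf r}_1)\psi_l({\bf r}_1)\psi_k({\bf r}_2)\psi_l^*({\bf r}_2)\,\delta(E-\epsilon_k)\,\delta(E+\omega-\epsilon_l)\Big\rangle\\&=V^2\big[\alpha\,\delta(\omega/\Delta)+\gamma\,\tilde R_2(\omega)\big],\end{aligned}\tag{1}$$

where $\tilde R_2$ is the regular part of the two-level correlation function. At separations beyond the mean free path [1,4],

$$S=\tfrac12\,{\rm Re}\,C,\qquad C=-\langle Q^{12}_{bb}(r_1)\,Q^{21}_{bb}(r_2)\rangle ,\tag{2}$$

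with the average taken in the unitary supermatrix $\sigma$-model. We calculate at $\Omega>0$ and continue analytically to real $\omega$.

The standard parametrization [4] is $Q^{11}=u\,{\rm diag}(y,x)\,u^{-1}$, $Q^{12}=u\,{\rm diag}(\sqrt{p_y},\sqrt{p_x})\,v^{-1}$, where

$$-1\le x\le1\le y,\qquad p_\lambda=1-\lambda^2,\qquad \rho=x-y .$$

The radial measure is $dx\,dy/\rho^2$. Evolution along the wire is generated by $H=-{\cal L}-\Omega\rho$, where ${\cal L}$ is the Laplacian on the manifold of $Q$. On functions of $x,y$ alone [3,8],

$${\cal L}=\rho^2\big(\partial_x\,p_x\rho^{-2}\partial_x-\partial_y\,p_y\rho^{-2}\partial_y\big),\qquad \rho^{-1}H\rho=h_x-h_y,\tag{3}$$

with $h_\lambda=-\partial_\lambda p_\lambda\partial_\lambda-\Omega\lambda$. In operator expressions a derivative acts on everything to its right.

A piece of wire of length $r$ with an insulating end contributes the factor $\Psi_r=e^{-rH}1$. Since $H1=-\Omega\rho$, Eq. (3) gives

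$$\Psi_r=1+\Omega\rho\int_0^r dr'\,(e^{-r'h_x}1)(e^{r'h_y}1).\tag{4}$$

The functions $\sigma$ and $\tilde R_2$ involve only the separated operators (3), see Ref. [8]. We therefore concentrate on $C$.

After $Q^{12}$ is inserted, the evolving function has the form

$$F=u\,{\rm diag}(b\sqrt{p_y},\,a\sqrt{p_x})\,v^{-1}.$$

Here $a(x,y)$ and $b(x,y)$ are smooth and coincide at $x=y=1$. We write $F=(a,b)$, so that $Q^{12}$ is ${\bf 1}=(1,1)$. Integration over the phases and Grassmann variables in $u,v$ yields

$$C=\langle\Psi_{1/g-r_2}{\bf 1}|\,e^{-(r_2-r_1)H}\,|\Psi_{r_1}{\bf 1}\rangle,\qquad \langle F'|F\rangle=\int\frac{dx\,dy}{\rho^2}\,(p_xa'a-p_yb'b),\tag{5}$$

for $r_1<r_2$. The scalar product is positive because $p_y\le0$.

To describe the action of ${\cal L}$ on $F$, we define

$$\nabla\Phi=(\partial_x\Phi,-\partial_y\Phi),\qquad {\rm div}F=\rho^2\Big[\partial_x\frac{p_xa}{\rho^2}+\partial_y\frac{p_yb}{\rho^2}\Big],$$

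$$\nabla^\perp\Phi=\rho^2\Big(-\partial_y\frac{p_y\Phi}{\rho^2},\ \partial_x\frac{p_x\Phi}{\rho^2}\Big),\qquad {\rm curl}F=\partial_ya+\partial_xb .$$

Then

$${\cal L}F=\nabla\,{\rm div}F+\nabla^\perp{\rm curl}F.\tag{6}$$

This follows from two properties of the Laplacian. First, an infinitesimal rotation mixing the retarded and advanced sectors turns a radial function $\Phi$ into $\nabla\Phi$, and it commutes with ${\cal L}$. Second, ${\cal L}Q=0$, because ${\rm Str}\,1={\rm Str}\,Q=0$. Using the Leibniz rule for the product $\Phi Q^{12}$, we obtain

$${\cal L}\nabla\Phi=\nabla{\cal L}\Phi,\qquad {\cal L}(\Phi{\bf 1})=({\cal L}\Phi){\bf 1}+(-2x\,\partial_x\Phi,\ 2y\,\partial_y\Phi).\tag{7}$$

Locally every $F$ equals $\Phi_1{\bf 1}+\nabla\Phi_2$, with $(\partial_x+\partial_y)\Phi_2=a-b$. Hence Eqs. (7) determine ${\cal L}$. The operator (6) satisfies the first of them since ${\rm curl}\nabla=0$ and ${\rm div}\nabla={\cal L}$. It satisfies the second since ${\rm div}(\Phi{\bf 1})=p_x\partial_x\Phi+p_y\partial_y\Phi$ and

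$$p_y-p_x=\rho\,(x+y).\tag{8}$$

Near the corner $x=y=1$ we have

$${\rm div}F=p_x\partial_xa+p_y\partial_yb+2(y-p_y/\rho)(a-b)=O(\rho).$$

Integration by parts therefore produces no boundary term, and

$$\langle F|H|F\rangle=\int\frac{dx\,dy}{\rho^2}\big[({\rm div}F)^2-p_xp_y({\rm curl}F)^2\big]-\Omega\langle F|\rho|F\rangle>0.\tag{9}$$

As a check, we expand Eq. (5) in $1/g$ at fixed $\theta=\Omega/g=-i\pi\omega/\Delta$, using Eq. (7). The first order requires the integrals

$$\int dx\,dy\,(x+y)^2e^{\theta\rho}=\frac2\theta\,\langle{\bf 1}|e^{\theta\rho}|(x,y)\rangle=\frac4{\theta^2}\Big(1+\frac{e^{-\theta}\sinh\theta}{\theta^2}\Big).$$

The result is $C=2/\theta+2\Pi\,(1+\theta^{-2}e^{-\theta}\sinh\theta)$, where $\Pi=2/(3g)-2r_2+g(r_1^2+r_2^2)$ is the diffusion propagator. This is the expression of Ref. [1], and it gives $V^2\gamma=\Pi$.

## EXACT SOLUTION AT ARBITRARY CONDUCTANCE AND FREQUENCY

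We keep the two outer pieces of the wire fixed and denote their functions (4) by $\Psi$ and $\Psi'$. The Laplace transform of $C$ in the distance $r_2-r_1$ is

$$\hat C(s)=\langle\Psi'{\bf 1}|F\rangle,\qquad (H+s)F=\Psi{\bf 1},\qquad s>0.\tag{10}$$

The main step is to treat ${\rm div}F$ and ${\rm curl}F$ as two further unknowns, $d$ and $c$. An algebraic substitution then separates the resulting first-order system, much as in Chandrasekhar's treatment of the Dirac equation in the Kerr metric [13].

We introduce the one-dimensional Dirac operator

$$Z_\lambda(s)=\begin{pmatrix}m&(\kappa-\partial_\lambda)p_\lambda\\ \kappa+\partial_\lambda&-m\end{pmatrix},\qquad \kappa=\frac\Omega s,\qquad m=\frac{1+s}2-\kappa\lambda .\tag{11}$$

It acts on spinors $e=(e_0,e_1)$ and is symmetric with respect to $(e'|e)=\int d\lambda\,(e'_0e_0+p_\lambda e'_1e_1)$. On tensors $\Xi_{ij}(x,y)$, whose first index belongs to $x$ and second to $y$, we use the product of the two forms and define

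$${\cal Z}=Z_x(s)\otimes1-1\otimes Z_y(-s).$$

The components of $\Sigma={\cal Z}\Xi$ are

$$\begin{aligned}\Sigma_{00}&=[s-\kappa(x+y)]\,\Xi_{00}+(\kappa-\partial_x)p_x\Xi_{10}+(\kappa+\partial_y)p_y\Xi_{01},\\ \Sigma_{10}&=(\kappa+\partial_x)\Xi_{00}+(\kappa+\partial_y)p_y\Xi_{11}-(1-\kappa\rho)\,\Xi_{10},\\ \Sigma_{01}&=(\kappa-\partial_y)\Xi_{00}+(\kappa-\partial_x)p_x\Xi_{11}+(1-\kappa\rho)\,\Xi_{01},\\ \Sigma_{11}&=-[s-\kappa(x+y)]\,\Xi_{11}+(\kappa+\partial_x)\Xi_{01}+(\kappa-\partial_y)\Xi_{10}.\end{aligned}\tag{12}$$

We now make the invertible substitution

$$sa=\Xi_{00}+\rho\,\Xi_{10}+p_y\Xi_{11},\quad sb=\Xi_{00}-\rho\,\Xi_{01}+p_x\Xi_{11},\quad d=\rho\,\Xi_{00},\quad c=-\rho\,\Xi_{11}.\tag{13}$$

Differentiating and using Eq. (8), we find for arbitrary $\Xi$

$$\begin{aligned}\nabla d+\nabla^\perp c+(\Omega\rho-s)F&=\rho\,(\Sigma_{10},\Sigma_{01}),\\ s\,({\rm div}F-d)&=p_x\Sigma_{10}-p_y\Sigma_{01}-\rho\,\Sigma_{00},\\ s\,({\rm curl}F-c)&=\Sigma_{10}-\Sigma_{01}-\rho\,\Sigma_{11}.\end{aligned}\tag{14}$$

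For example, the three terms in the first component of the first line are

$$\Xi_{00}+\rho\,\partial_x\Xi_{00},\qquad p_y\Xi_{11}+\rho\,\partial_y(p_y\Xi_{11}),\qquad -(1-\kappa\rho)\,sa,$$

and their sum is $\rho\Sigma_{10}$.

Equation (10) says that the first line of (14) equals $-\Psi{\bf 1}$ and that the other two vanish. With components in the order $00,10,01,11$, it is thus equivalent to

$${\cal Z}\,\Xi=J,\qquad J=\frac\Psi\rho\,(x+y,\,-1,\,-1,\,0).\tag{15}$$

Inserting (13) into the scalar product (5) also gives $\hat C=-(J'|\Xi)/s$, where $J'$ is built from $\Psi'$.

It remains to invert ${\cal Z}$. At $\kappa=0$, the operator $Z_x$ preserves the span of $(P_n,0)$ and $(0,P_n')$ for each Legendre polynomial $P_n$. Its squared eigenvalues there are $n(n+1)+(1+s)^2/4$, and these spinors are complete. The term proportional to $\kappa$ is bounded and symmetric. Hence $Z_x(s)$ has a complete orthonormal set of regular eigenspinors $e^{(j)}(x)$, with discrete real eigenvalues $\mu_j$.

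At any $y>1$ the solution $\Xi$ is smooth in $x$, so we may project Eq. (15) on $e^{(j)}$. This gives the ordinary differential equation

$$[\mu_j-Z_y(-s)]\,\Xi^{(j)}=J^{(j)},\qquad J^{(j)}(y)=(e^{(j)}|J)_x .$$

Since ${\rm div}F=O(\rho)$, the component $\Xi_{00}$ is bounded near the corner and the others are $O(1/\rho)$. Thus $\Xi^{(j)}$ grows at most logarithmically as $y\to1$. This excludes the singular homogeneous solution, whose lower component behaves as $1/(y-1)$. At infinity the homogeneous solutions behave as $\exp(\pm2\sqrt{\Omega y})$, and $\Xi^{(j)}$ must decay.

Let $e^<$ and $e^>$ be the solutions of $Z_y(-s)e=\mu_je$ that are regular at $y=1$ and decaying at infinity, respectively. Their Wronskian

$$W_j=p_y\,(e_0^<e_1^>-e_1^<e_0^>)$$

is constant. It cannot vanish. Otherwise $\Xi=e^{(j)}\otimes e^<$ would give, by Eqs. (13) and (14), a nonzero regular solution of $(H+s)F=0$, contrary to Eq. (9). Variation of constants now gives our main result:

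$$\boxed{\ \hat C(s)=-\frac1s\,(J'|{\cal Z}^{-1}|J)=-\frac1s\sum_j\big(J'^{(j)}\big|\,{\cal G}_j\,\big|J^{(j)}\big)_y\ }\tag{16}$$

where

$${\cal G}_j(y,y')=\frac1{W_j}\begin{cases}e^>(y)\,e^<(y')^T,&y>y',\\ e^<(y)\,e^>(y')^T,&y<y'.\end{cases}\tag{17}$$

The series converges absolutely. Indeed, the Cauchy–Schwarz inequality in $x$ bounds the summed integrand of $(J'|\Xi)$ by a function of $y$ that decays at infinity and is $O\big((y-1)^{-1/2}|\ln(y-1)|\big)$ near $y=1$.

Equations (2), (4) and (16) determine the correlation function (1) with no expansion in $1/g$ or $\omega$.

## CORRELATIONS IN A LONG WIRE AND THE AC CONDUCTIVITY

In an infinite wire both $\Psi$ and $\Psi'$ equal the zero mode of Ref. [6],

$$\Psi=(1+x)\phi'\chi-(1+y)\phi\chi',\quad \phi=I_0\big(2\sqrt{\Omega(1+x)}\big),\quad \chi=2K_0\big(2\sqrt{\Omega(1+y)}\big).\tag{18}$$

Primes now denote derivatives. Bessel's equation gives

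$$\partial_x\Psi=\Omega\phi\chi-(1+y)\phi'\chi',\qquad \partial_y\Psi=(1+x)\phi'\chi'-\Omega\phi\chi .$$

These relations allow us to replace $J$ by products of one-dimensional spinors. Let $A=\phi'\,(1+x,-1)$ and $B=(\phi,0)$, and let $\tilde A,\tilde B$ be the same spinors built from $\chi(y)$. We define

$$X=(A-sB)\otimes(\tilde A+s\tilde B),\qquad Y=A\otimes\tilde B+B\otimes\tilde A,\qquad \Theta=\Big(s\phi\chi-\Psi,\ \frac\Psi\rho,\ -\frac\Psi\rho,\ 0\Big).$$

Substitution in Eq. (12) shows that

$$J={\cal Z}\Theta+X,\qquad {\cal Z}X=(s-2\kappa)X-sY.\tag{19}$$

The second identity follows from $Z_x(s)(A-sB)=[(s-1)/2-\kappa](A-sB)-sB$ and its counterpart for $y$.

Since the kernel (17) is symmetric, the first identity gives

$$(J|{\cal Z}^{-1}|J)=(J+X|\Theta)+(X|{\cal Z}^{-1}|X).$$

Here $(J+X|\Theta)$ is a cubic polynomial in $s$ whose constant term cancels pointwise. Applying the second identity twice to the last term, we obtain

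$$\hat C(s)=c_0-2s\!\int\!\Psi\phi\chi+s^2\!\int\!\phi^2\chi^2+\frac{(X|X)}{t-s^2}-\frac{s^2\big[(X|Y)+s\,(Y|{\cal Z}^{-1}|Y)\big]}{(t-s^2)^2},\tag{20}$$

with integrals over $dx\,dy$. Particle conservation requires $\hat C(0)=2/t$, which fixes $c_0=[2-(A|A)(\tilde A|\tilde A)]/t$.

We have $\int\Psi\phi\chi=(A|B)(\tilde B|\tilde B)-(B|B)(\tilde A|\tilde B)$ and $\int\phi^2\chi^2=(B|B)(\tilde B|\tilde B)$. Thus everything except the resolvent in Eq. (20) is built from six elementary Bessel integrals:

$$\begin{aligned}(B|B)&=2(I_0^2-I_1^2),&(A|B)&=I_1^2,&(A|A)&=zI_0I_1-t\,(B|B),\\ (\tilde B|\tilde B)&=8(K_1^2-K_0^2),&(\tilde A|\tilde B)&=-4K_1^2,&(\tilde A|\tilde A)&=4zK_0K_1-t\,(\tilde B|\tilde B).\end{aligned}\tag{21}$$

The omitted argument is $z=2\sqrt t$.

The density propagator at wave number $k$ is $[\hat C(ik)+\hat C(-ik)]/4$. At small $k$ it equals $[t+k^2D(\omega)/D]^{-1}$, where $e^2\nu D(\omega)$ is the complex conductivity. Therefore

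$$D(\omega)/D=\tfrac14\,t^2\hat C''(0).\tag{22}$$

To take the limit $s\to0$ we use the spinors $n_\pm=(1\pm\lambda,\mp1)$. They are pointwise orthogonal, with weights $2(1\pm\lambda)$. In this basis

$$Z_\lambda(s)+\frac12=\begin{pmatrix}s\lambda/2-\kappa&(s/2-\partial_\lambda)(1-\lambda)\\ (s/2+\partial_\lambda)(1+\lambda)&\kappa-s\lambda/2\end{pmatrix},\tag{23}$$

so $\kappa=\Omega/s$ acts as a large mass.

In the equation ${\cal Z}\Xi=Y$ the components $\Xi_{\pm\mp}$ are of order $1/s$. To leading order the other two are

$$2\kappa\,\Xi_{++}=\partial_y(1-y)\Xi_{+-}-\partial_x(1-x)\Xi_{-+},\qquad 2\kappa\,\Xi_{--}=\partial_y(1+y)\Xi_{-+}-\partial_x(1+x)\Xi_{+-}.$$

When these are inserted in the remaining equations, the mixed derivatives cancel, leaving

$$-\frac st\,(h_x^+-h_y^-)\,\Xi_{+-}=\frac{\phi'\chi}2,\qquad \frac st\,(h_x^--h_y^+)\,\Xi_{-+}=\frac{\phi\chi'}2,$$

where $h^\pm_\lambda=-\partial_\lambda(1\mp\lambda)\partial_\lambda(1\pm\lambda)-\Omega\lambda$. Hence $s\,(Y|{\cal Z}^{-1}|Y)\to t\,(T_1+T_2)$, with

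$$\begin{aligned}T_1&=\int dx\,dy\,(1+x)(y-1)\,\phi'\chi\,(h_x^+-h_y^-)^{-1}\phi'\chi,\\ T_2&=\int dx\,dy\,(1-x)(1+y)\,\phi\chi'\,(h_x^--h_y^+)^{-1}\phi\chi'.\end{aligned}\tag{24}$$

Each inverted operator is positive and is a sum of two one-dimensional Sturm–Liouville operators. Collecting the terms of order $s^2$ in Eq. (20), we find the conductivity at all frequencies:

$$\boxed{\ \frac{D(\omega)}D={\cal B}-\frac t2\,(T_1+T_2)\ }\tag{25}$$

$${\cal B}=4z^2I_1^2K_1^2+2zI_1K_1(I_0K_1-I_1K_0)-z^2(I_0K_1-I_1K_0)^2 .$$

The term linear in $s$ contains no resolvent. The Wronskian of the Bessel functions reduces it to

$$\int_0^\infty r\,C\,dr=-\hat C'(0)=8I_1K_1/t.\tag{26}$$

At $t\gg1$ only the vicinity of $x=y=1$ contributes to Eq. (24). There $\phi'\chi\approx-\phi\chi'\approx\frac14e^{z\rho/4}$. This is the ground state of both operators, with eigenvalue $3z/2$, so $T_1\approx T_2\approx2/(3z^4)$. Together with ${\cal B}\approx1-1/(2z^2)$ this gives

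$$D(\omega)/D\approx1-1/(6t).$$

We recover the Drude value, and the one-loop term $t^{-1/2}$ is absent, as it must be in the unitary class.

## LOW FREQUENCIES AND THE MOTT–BEREZINSKII LAW

The absorption at $\omega\ll\Delta_\xi$ requires $T_1+T_2$ to first order in $t$. In this section $\simeq$ denotes equality up to $O(t^2\ln^4t)$. We put $\eta=-\ln t-2\gamma_E$, where $\gamma_E$ is Euler's constant.

In the variable $x$ ordinary perturbation theory applies. At $t=0$ the operators $h_x^\pm$ have eigenvalues $1,4,9,\dots$ and a constant ground state. To first order the lowest eigenvalue is $1\mp t/6$. The functions $\phi'/\Omega$ and $\phi$, with weights $1+x$ and $1-x$, both have squared norm $2(1+2t/3)$. Their weight in the excited states is $O(t^2)$.

In the other sector we use the variable $w=\Omega(1+y)$ and denote $\partial=\partial_w$ by a dot. Then

$$T_1+T_2\simeq2\big(1+\tfrac23t\big)(G_1+G_2),\quad G_1=\int_t^\infty\!(w-t)\,\chi M_1^{-1}\chi\,dw,\quad G_2=\int_t^\infty\!w\,\dot\chi M_2^{-1}\dot\chi\,dw,\tag{27}$$

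where

$$M_1=M_0+t\big(\partial w\partial-\tfrac23\big),\qquad M_2=M_0+t\big(\partial^2w-\tfrac13\big),\qquad M_0=-\partial w\partial w+w+1 .$$

Let $f=M_0^{-1}\chi$ on the whole half-line $w>0$, and let $q=wf$. Then

$$-\partial(w\dot q)+q+f=\chi,\tag{28}$$

and $f,\dot q=O(\ln^2w)$ at small $w$. Since $\partial(w\dot\chi)=\chi$, we also have $M_0(\dot\chi+f)=\dot\chi$.

We use $f$ and $\dot\chi+f$ as trial functions for $G_1$ and $G_2$. For a source $j$, a trial function $f_*$ and the residual $\varepsilon=j-Mf_*$, one has exactly

$$\langle j,M^{-1}j\rangle=\langle j,f_*\rangle+\langle f_*,\varepsilon\rangle+\langle\varepsilon,M^{-1}\varepsilon\rangle .$$

Both residuals are $O(t\,w^{-1}\ln w)$ at small $w$, and $\|M_i^{-1}\|\le1+O(t)$. The last term is therefore $O(t^2\ln^3t)$. These bounds also hold for imaginary $t$, along the ray $w=\Omega(1+y)$, because the Hermitian part of $-h_y^\pm$ remains non-negative.

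Multiplying Eq. (28) in turn by $f$, $2\dot q$ and $w\dot\chi$, and using $\int\chi^2=1$, we get

$$\int\chi f=\int\big[w\dot q\dot f+(w+1)f^2\big],\qquad \int(\chi+\dot q)^2=1+\int f^2,\qquad \int\dot\chi q=G_0-\tfrac12 .\tag{29}$$

Here $G_0=\int\chi q$, and unmarked integrals run over $0<w<\infty$. With ${\cal E}=\int(1+w/3)f^2$, the first of these identities gives

$$G_1\simeq G_0-t\int\chi f+t\int w\dot q\dot f+\tfrac23t\int wf^2=G_0-t\,{\cal E}.$$

For $G_2$ we need

$$N=\int_t^\infty w\dot\chi^2dw=\tfrac12(\tilde A|\tilde A)\simeq\eta-1+2t(\eta+2).$$

Integrating by parts, with $w\dot\chi\to-1$ at small $w$, we find

$$G_2\simeq N+G_0-\tfrac12+\Big[\int_0^tf\,dw-t\chi(t)-t\dot q(t)\Big]+t\int(\chi+\dot q)^2+\frac t3\Big(N+2G_0-1+\int wf^2\Big).$$

Integration of Eq. (28) over $(0,t)$ shows that the square bracket is $\simeq t$. By the second identity in (29), ${\cal E}$ then cancels in the sum:

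$$G_1+G_2\simeq\big(1+\tfrac t3\big)(N+2G_0-1)+\tfrac12+2t.\tag{30}$$

The constant $G_0$ follows from the Kontorovich–Lebedev transform. The operator $wM_0w^{-1}$ has eigenfunctions $K_{2ik}(2\sqrt w)$, eigenvalues $1+k^2$ and Plancherel measure $4\pi^{-2}k\sinh(2\pi k)\,dk$. Since $\int\chi K_{2ik}\,dw=\pi^2k^2/(2\sinh^2\pi k)$,

$$G_0=2\pi^2\int_0^\infty\frac{k^5}{1+k^2}\,\frac{\cosh\pi k}{\sinh^3\pi k}\,dk=\frac52-2\zeta(3).$$

Equations (27) and (30) and the power series of the Bessel functions now give

$$T_1+T_2\simeq2\eta+7-8\zeta(3)+t\big[6\eta+\tfrac{56}3-8\zeta(3)\big],$$

$${\cal B}=t\big(\eta+\tfrac72\big)-t^2\big(2\eta^2+5\eta+\tfrac53\big)+O(t^3\eta^2).$$

Substituting in Eq. (25), we obtain

$$\frac{D(\omega)}D=4\zeta(3)\,t-t^2\big[2\eta^2+8\eta+11-4\zeta(3)\big]+O(t^3\ln^4t).\tag{31}$$

The first term is the known static polarizability [3,4]. For real $\omega>0$ we have $\eta=\eta_0+i\pi/2$, with $\eta_0=\ln(\Delta_\xi/\omega)-2\gamma_E$. The dissipative part is

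$$\boxed{\ {\rm Re}\,\frac{D(\omega)}D=\Big(\frac\omega{\Delta_\xi}\Big)^2\Big[2\eta_0^2+8\eta_0+11-4\zeta(3)-\frac{\pi^2}2\Big]+O(\omega^3\ln^4\omega)\ }\tag{32}$$

For a single-channel chain the conductivity is proportional to $2\zeta(3)t-t^2[\ln^2t+(2\gamma_E-3)\ln t+\dots]$, with its own dimensionless frequency in place of $t$ [14]. Equation (31) has the same first two terms, which fix the units of frequency and conductivity. In the next term $2\gamma_E-3$ is replaced by $4\gamma_E-4$. The equivalence of chains and thick wires thus holds for the leading Mott term and fails for the first logarithmic correction.

We can also test the hybridization picture of Ref. [9]. It predicts that, at $r>0$, the function $S$ consists of two parts. One is twice the normalized profile $\alpha$ of a single eigenfunction. The other is a negative dip of unit weight, with centre near $2\ln(\Delta_\xi/\omega)$ and variance $4\ln(\Delta_\xi/\omega)$.

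By Eqs. (22), (26) and (31), the moments $\int_0^\infty r^nS\,dr$ for $n=0,1,2$ are

$$0,\qquad -2\eta_0-1+o(1),\qquad -4\eta_0^2-16\eta_0+O(1).$$

The $1/t$ terms of the same equations give $1$, $2$ and $8\zeta(3)$ for the moments of the single-eigenfunction part. The remainder therefore has weight $-1$, centre $2\eta_0+3$ and variance $4\eta_0+O(1)$. This confirms the three predicted parameters of the dip and fixes the constant in its position. The agreement of the variance depends on the coefficient $8$ in Eq. (32), and so provides an independent check of it.

Finally, we state the range of validity of these results.

i) They are exact within the one-dimensional $\sigma$-model. This assumes many channels, distances larger than the mean free path and the width, and frequencies below the elastic scattering rate and the transverse Thouless energy.

ii) Time reversal symmetry must be fully broken. The orthogonal and symplectic classes have three radial variables, and we have not separated their equations.

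iii) At general parameters, Eqs. (16) and (25) involve solutions of ordinary differential equations for which we have no elementary expression. The same is true of the known result for $\sigma$ [8].
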